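\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Flat Ideals and $t$-Ideals: a Direct Proof]
{Flat Ideals and $t$-Ideals in Integral Domains: a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Picozza and F. Tartarone proved that nonzero flat ideals of an
integral domain are $t$-ideals, and deduced that flat ideals of an
integrally closed domain are complete. We obtain the first theorem
from the definition of flatness, by tensoring one injective map, and
the second without star-operations. We also give an elementary example
of a finitely stable domain which is not quasi-stable.
\end{abstract}

\maketitle

\section*{Introduction}

In what follows $D$ is an arbitrary integral domain, $K$ is its
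quotient field and $\overline{D}$ is its integral closure in $K$.
Ideals are allowed to be fractional.

J.D. Sally \& W.V. Vasconcelos \cite{SV} (1975) asked whether the flat
ideals of an integrally closed domain must be complete. S. Glaz \&
W.V. Vasconcelos \cite{GV} (1977) conjectured that they must, and
showed that flat ideals are $w$-ideals. The matter was settled by
G. Picozza \& F. Tartarone \cite{PT} (2010). Their main theorem says
that a nonzero flat ideal of any domain is a $t$-ideal
(\cite[Theorem 1.4]{PT}), and the conjecture is a consequence of it
(\cite[Theorem 1.7]{PT}).

Their proof, the only one we have found in the literature, works with
submodules of $K$. It starts from the criterion of D.D. Anderson
\cite{And} (1983), by which multiplication by a flat ideal $I$
preserves finite intersections. From this it derives two identities
between colon ideals, the first by a computation like the one for
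$t$-finite flat ideals due to M. Zafrullah \cite{Zaf} (1990).

In Section \ref{sec:flat} we work with quotients of $K$ instead. The
effect of tensoring such a quotient with $I$ is known whether or not
$I$ is flat, so no preliminary result on flat modules is needed. The
theorem then follows from a single use of the definition of flatness
(Theorem \ref{thm:t}). The same step gives completeness, in a form
valid for all domains (Theorem \ref{thm:b}). The argument of \cite{PT}
is already short, and the gain lies in removing its prerequisites and
intermediate statements. Remark \ref{rem:compare} says what is removed
and what is borrowed.

In Section \ref{sec:stable} we apply Theorem \ref{thm:t} to the most
involved result of \cite{PT}, the existence of a finitely stable
domain which is not quasi-stable. The construction in
\cite[Example 2.8]{PT} uses two pullbacks, totally divisorial domains
and the structure theory of stable domains. We replace it with a ring
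of Puiseux series, for which everything is checked by hand (Example
\ref{ex}).

\section{Flat ideals, $t$-ideals and completeness}\label{sec:flat}

We first fix the terminology. For nonzero ideals $I$ and $J$ of $D$,
put
$$(I:J):=\{u\in K \mid uJ\subseteq I\},\qquad J^{-1}:=(D:J),\qquad
J_v:=(D:J^{-1}).$$
The ideal $I$ is a \textit{$t$-ideal} if $J_v\subseteq I$ for every
nonzero finitely generated ideal $J\subseteq I$. It is \textit{flat}
if $I\otimes_D-$ preserves injective maps.

For every nonzero ideal $I$, multiplication identifies the
localization $I\otimes_D K$ with $K$. So, by right exactness of the
tensor product, for each $D$-submodule $N$ of $K$ we have
\begin{equation}\label{eq:quot}
I\otimes_D (K/N)\cong K/IN,\qquad b\otimes(u+N)\mapsto bu+IN.
\end{equation}

\begin{theorem}\label{thm:t} (Cf. \cite[Theorem 1.4]{PT})
Let $I$ be a nonzero flat ideal of an integral domain $D$. Then
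$1\in IJ^{-1}$ for every nonzero finitely generated ideal
$J\subseteq I$, and $I$ is a $t$-ideal.
\end{theorem}

\begin{proof}
Let $J=(a_1,\ldots,a_n)$. By the definition of $J^{-1}$, the rule
$u\mapsto(ua_1,\ldots,ua_n)$ induces an injection
$$K/J^{-1}\hookrightarrow (K/D)^n.$$
Tensor it with $I$. By flatness and \eqref{eq:quot}, the same rule
induces an injection
$$K/IJ^{-1}\hookrightarrow (K/I)^n.$$
The class of $1$ is sent to zero, because the $a_j$ lie in $I$. Hence
$1\in IJ^{-1}$, and so $J_v\subseteq IJ^{-1}J_v\subseteq I$.
\end{proof}

For a nonzero ideal $I$, put $I^b:=\bigcap IV$, where $V$ runs over
the valuation overrings of $D$. The ideal $I$ is \textit{complete} if
$I^b=I$. Besides the fact that valuation domains are integrally
closed, we need only their existence theorem
(\cite[Theorem 10.2]{Mat}): \textit{if $T$ is a subring of $K$ and $P$
is a prime ideal of $T$, there is a valuation ring of $K$ containing
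$T$ whose maximal ideal contracts to $P$.}

\begin{theorem}\label{thm:b} (Cf. \cite[Theorem 1.7]{PT})
Let $I$ be a nonzero flat ideal of an integral domain $D$. Then
$I^b=I\overline{D}$. In particular, $I$ is complete if $D$ is
integrally closed.
\end{theorem}

\begin{proof}
Every valuation overring contains $\overline{D}$, so
$I\overline{D}\subseteq I^b$. Conversely, let $0\neq x\in I^b$.
Replacing $I$ with $x^{-1}I$, we may assume that $x=1$.

Consider the ideal $I+I^2+\cdots$ of the ring $D[I]$. If it were
proper, $I$ would lie in the maximal ideal of a valuation overring,
contrary to $1\in I^b$. Thus $1\in J+J^2+\cdots+J^m$ for some
$m\geq 1$ and some nonzero finitely generated ideal $J\subseteq I$.
For $u\in J^{-1}$, multiplication by $u^m$ gives
$$u^m\in\sum_{k=1}^m (uJ)^k u^{m-k}\subseteq\sum_{k=1}^m Du^{m-k}.$$
Hence $J^{-1}\subseteq\overline{D}$, and
$1\in IJ^{-1}\subseteq I\overline{D}$ by Theorem \ref{thm:t}.
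\end{proof}

\begin{remark}\label{rem:compare}
(1) In \cite{PT} the $t$-ideal theorem is reached through three
identities, for $I$ flat and $J$ finitely generated:
\begin{itemize}
\item $I(A\cap B)=IA\cap IB$ for all nonzero ideals $A$ and $B$;
\item $(I:J)=IJ^{-1}$;
\item $(I:J)=(I:J_v)$.
\end{itemize}
The first is quoted from \cite{And}. Its proof in
\cite[Proposition 3.1]{PT} rests on two further facts about flatness:
$I\otimes_D-$ preserves finite intersections of submodules, and
$I\otimes_D A\to IA$ is injective. The proof of Theorem \ref{thm:t}
invokes none of these five statements.

(2) To pass to completeness, \cite{PT} uses the identification of
$I^b$ with the integral closure of $I$, the fact that $b$ is a
star-operation of finite type on an integrally closed domain, and the
maximality of $t$ among such operations. Theorem \ref{thm:b} quotes
none of them.

(3) The tools used above are classical. The relation $1\in IJ^{-1}$ is
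a special case of \cite[Lemma 1.3]{PT}. When $J$ can be chosen with
$J^{-1}=I^{-1}$, it says that $I$ is invertible, as in
\cite[Proposition 1]{Zaf}. Viewing a colon as a kernel is the usual
way of following it through a flat extension (Cf.
\cite[Theorem 7.4]{Mat}). The ring $D[x^{-1}I]$ comes from the proof
of the valuative criterion for integral dependence
(\cite[Appendix 4, Theorem 1]{ZS}).
\end{remark}

\section{Finitely stable and quasi-stable domains}\label{sec:stable}

A domain is \textit{finitely stable} if every nonzero finitely
generated ideal $J$ is projective over $(J:J)$. Following
\cite[Definition 2.3]{PT}, it is \textit{quasi-stable} if every
nonzero ideal $I$ is flat over $(I:I)$. The relation $1\in IJ^{-1}$ is
an easily tested necessary condition for flatness, and it is enough to
separate the two classes.

\begin{example}\label{ex}
\textbf{A finitely stable domain whose maximal ideal is not flat over
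its endomorphism ring.}

Consider the rings of real and complex Puiseux series
$$V:=\bigcup_{n\geq1}\mathbb{R}[[X^{1/n}]],\qquad
W:=\bigcup_{n\geq1}\mathbb{C}[[X^{1/n}]]=V\oplus iV.$$
Both are valuation domains for the order function $\ord$ in $X$. Let
$F$ be the quotient field of $V$ and $\mathfrak{m}$ its maximal ideal,
and put
$$D:=V+XW=V\oplus iXV,\qquad M:=\mathfrak{m}\oplus iXV.$$
Since $XW\subseteq D\subseteq W$, the quotient field of $D$ is
$K=F\oplus iF$. Since $W=D[i]$ is integral over $D$, the domain $D$ is
local and one-dimensional. Its maximal ideal is $M$, the set of its
elements of positive order.

\smallskip
(a) \textit{$D$ is finitely stable.} Let $J$ be a nonzero finitely
generated ideal. After dividing by a generator of least order, we have
$D\subseteq J\subseteq W$. As $J$ is a $V$-module containing $V$, it
equals $V\oplus iA$ for an ideal $A\subseteq V$ of $V$. This is a
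ring, so $J=(J:J)$, and $J$ is free over $(J:J)$.

\smallskip
(b) \textit{$(M:M)=D$.} Let $u=p+iq\in(M:M)$, with $p,q\in F$. The
imaginary part of $iXu\in M$ is $Xp$, so $p\in V$. The imaginary part
of $X^{1/n}u\in M$ is $X^{1/n}q$, so $\ord(q)\geq 1-1/n$ for every
$n$. Hence $q\in XV$ and $u\in D$.

\smallskip
(c) \textit{$M$ is not flat over $D$.} Take $J:=(X,iX)\subseteq M$. If
$u=p+iq\in J^{-1}$, with $p,q\in F$, the imaginary parts of $Xu$ and
$iXu$ lie in $XV$, so $p,q\in V$. Thus $J^{-1}\subseteq W$, and all
elements of $MJ^{-1}$ have positive order. Hence $1\notin MJ^{-1}$,
and $M$ is not flat by Theorem \ref{thm:t}.

\smallskip
By (b) and (c), $D$ is not quasi-stable.
\end{example}

\begin{remark}
Step (a) is an elementary instance of the link between finite
stability and quadratic extensions established by B. Olberding
(\cite[Proposition 3.6]{Olb}). Related local one-dimensional domains
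occur in P. Zanardo's work on class semigroups \cite{Zan}. We claim no
novelty for this type of ring, but we have not found it used to
distinguish finite stability from quasi-stability.
\end{remark}

\end{document}
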